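\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Lower bounds on heat transport]{Lower bounds on heat transport in two-dimensional convection at finite Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the 2D Boussinesq system in a rectangle with stress-free walls, we prove that a net buoyancy torque forces every solution to transport heat at a rate bounded below by a power of the Rayleigh number, at any fixed Prandtl number. This gives $\Nu\gtrsim\Ra^{1/14}$ for a Rayleigh--B\'enard cell with conducting side walls and an arbitrarily small tilt. For the side-heated cavity of aspect ratio $A$ we obtain $\Nu\gtrsim\Ra^{3/20}$, and Batchelor's law $\Nu\gtrsim(\Ra/A)^{1/4}$ when $\Ra\le A^3$.
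\end{abstract}

\maketitle

\section{Introduction}

We study thermal convection governed by the 2D Boussinesq system
\begin{equation}\label{bous}
\frac1{\Pra}(\partial_tu+u\cdot\nabla u)+\nabla p=\Delta u+\Ra\,Te,\qquad \nabla\cdot u=0,\qquad \partial_tT+u\cdot\nabla T=\Delta T .
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the temperature $T$. The parameters are the Rayleigh number $\Ra>0$ and the Prandtl number $\Pra>0$. The fluid fills the rectangle $\Omega=(0,1)\times(0,A)$, and $e=(\sin\gamma,\cos\gamma)$ is the unit vector opposite to gravity. We write $h(x)=e\cdot x$ for the height and $\partial_*=\cos\gamma\,\partial_1-\sin\gamma\,\partial_2$ for the horizontal derivative. The walls are impermeable and stress-free. In terms of the vorticity $\omega=\partial_1u_2-\partial_2u_1$ and the outer normal $\nu$, the momentum equation and its boundary conditions become
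\begin{equation}\label{vort}
\frac1{\Pra}(\partial_t\omega+u\cdot\nabla\omega)=\Delta\omega+\Ra\,\partial_*T,\qquad u\cdot\nu=\omega=0\ \text{ on }\partial\Omega .
\end{equation}

A central question is how the Nusselt number $\Nu$, the ratio of the heat transport to its conductive value, grows with $\Ra$. Rigorous work has mostly produced upper bounds. For Rayleigh--B\'enard convection these include $\Nu\lesssim\Ra^{1/2}$ \cite{How,DC} and its improvement at large $\Pra$ \cite{CNO}. In two dimensions with stress-free plates, Whitehead and Doering \cite{WD} proved $\Nu\lesssim\Ra^{5/12}$, and the exponent was recently lowered to $2/5$ in \cite{DJLW}.

Lower bounds are much less developed. In the perfect Rayleigh--B\'enard cell, the motionless state solves the equations and has $\Nu=1$ for all $\Ra$, so a bound for all solutions requires some imperfection. F\"oldes and Park \cite{FP} obtain a lower bound by adding a stochastic force. When the boundary conditions exclude a motionless state, one expects $\Nu$ to grow like a power of $\Ra$ for every solution. The classical example is the cavity heated from the side, for which boundary layer theory predicts $\Nu\sim(\Ra/A)^{1/4}$ \cite{Bat,Gill}; see also \cite{Shi}. We know of no earlier proof, for deterministic Boussinesq convection at a fixed Prandtl number, that all solutions obey a lower bound by a positive power of $\Ra$. This paper proves such bounds.

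Our starting point is the method of Kiselev and Yao \cite{KY} for the incompressible porous media equation. They use the potential energy to bound the dissipation, which drives the fluid toward horizontal stratification. They then show that the structure of the level sets forbids stratification unless small scales form. In \eqref{bous}, diffusion does not preserve level sets, but the boundary conditions pin them to the walls, and $\Nu$ itself measures the small scales.

The new difficulty is inertia. If \eqref{vort} is tested against a fixed function, the inertial term has size $\Pra^{-1}\|\nabla u\|_{L^2}^2$. The potential energy bounds this by about $\Ra\,\Nu/\Pra$ at best, which exceeds the buoyancy torque as soon as $\Nu>\Pra$. We instead follow the circulation along isotherms, which inertia can change only through a thin layer at the walls. In that layer we use the enstrophy balance, an idea taken from the upper bound of \cite{WD}.

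\subsection{Conducting walls and the tilted Rayleigh--B\'enard cell}

We treat two sets of thermal boundary conditions.

\smallskip
(S1) All walls are conducting: $T=\tau$ on $\partial\Omega$, where $\tau\in C^2(\overline\Omega)$, $0\le\tau\le1$, and $\tau$ is not constant on $\partial\Omega$. The numbers $A>0$ and $\gamma$ are arbitrary.

\smallskip
(S2) The cavity is upright and heated from the side: $\gamma=0$, $A\ge1$, $T=1$ on $\{x_1=0\}$, $T=0$ on $\{x_1=1\}$, and $\partial_2T=0$ on $\{x_2=0\}\cup\{x_2=A\}$. In this case we put $\tau=1-x_1$.

\smallskip
By a solution we mean a strong solution with $0\le T\le1$. Such solutions exist globally for initial data of any size (Proposition~\ref{prop:wp}). Let $N_0>0$ be the least value of $\int_\Omega|\nabla f|^2dx$ among functions $f$ that satisfy the Dirichlet conditions imposed on $T$. We define
\begin{equation}\label{nu}
\Nu:=\liminf_{t\to\infty}\frac1{N_0\,t}\int_0^t\int_\Omega|\nabla T|^2\,dx\,ds\ \ge1 .
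\end{equation}
Section~\ref{sec:av} shows that this is the usual normalized heat flux in the two classical settings below.

In (S1), for a function $B\in C^3([0,1])$, let
\[
\Gamma_B:=\int_\Omega\partial_*B(\tau)\,dx=\oint_{\partial\Omega}B(\tau)\,dh .
\]
If the wall temperature is a function of height, then $\Gamma_B=0$ for all $B$. A nonzero $\Gamma_B$ is therefore an obstruction to stratification. The first theorem converts this obstruction into heat transport.

\begin{theorem}\label{thm:main}
Assume (S1) and let $B\in C^3([0,1])$. Every solution of \eqref{bous} satisfies
\begin{equation}\label{main}
\Nu\ge c\,|\Gamma_B|^{8/3}\,\Ra^{1/14},
\end{equation}
where $c>0$ depends only on $A$, $\tau$, $B$ and $\min\{\Pra,1\}$.
\end{theorem}

With $B(s)=s$, the condition $\Gamma_B\neq0$ says that buoyancy has a nonzero net torque, in the sense that the integral of its curl is nonzero. This holds for all wall temperatures outside a hyperplane. In particular, the profile $\tau=1-x_2/A$ has $\Gamma_B=\sin\gamma$, which gives the following.

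\begin{corollary}\label{cor:rb}
Consider the Rayleigh--B\'enard cell with conducting side walls, that is, (S1) with $\tau=1-x_2/A$, tilted by the angle $\gamma$. Every solution satisfies
\[
\Nu\ge c\,|\sin\gamma|^{8/3}\,\Ra^{1/14},
\]
where $c>0$ depends only on $A$ and $\min\{\Pra,1\}$.
\end{corollary}

At $\gamma=0$ the state $u=0$, $T=\tau$ has $\Nu=1$, so the tilt cannot be removed. However, any nonzero tilt eliminates all solutions of bounded heat transport as $\Ra\to\infty$, including unstable ones.

\subsection{The side-heated cavity}

In (S2) the potential energy gives a better estimate, and we can track the dependence on all three parameters.

\begin{theorem}\label{thm:cavity}
There is a universal constant $c>0$ such that every solution in (S2) satisfies
\begin{equation}\label{cavity}
\Nu\ge c\min\Big\{\min\{\Pra,1\}\Big(\frac{\Ra}{A}\Big)^{1/4},\ \ \Pra^{2/5}\,\Ra^{3/20}A^{1/20}\Big\}.
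\end{equation}
In particular, $\Nu\gtrsim\Ra^{3/20}$ for fixed $A$ and $\Pra$, and
\begin{equation}\label{batch}
\Nu\ge c\min\{\Pra,1\}\Big(\frac{\Ra}{A}\Big)^{1/4}\qquad\text{whenever }\ \Ra\le A^3\max\{\Pra,1\}^4 .
\end{equation}
\end{theorem}

At fixed $\Pra$, the bound \eqref{batch} has the exponents predicted in \cite{Bat,Gill}, in both $\Ra$ and $A$. It applies throughout the range $A\ll\Ra\le A^3$ in a tall cavity.

\begin{remark}
We do not expect the exponents $1/14$ and $3/20$ to be sharp. In particular, we do not reach the exponent $1/4$ when $A$ and $\Pra$ are fixed and $\Ra\to\infty$. The proofs use the 2D enstrophy balance, so they do not cover no-slip walls or three dimensions.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains estimates near the walls, the existence theory and the notation for time averages. In Section~\ref{sec:energy} we bound the dissipation by means of the potential energy. Section~\ref{sec:circ} establishes the circulation inequality. The two are combined in Section~\ref{sec:proofs} to prove Theorems~\ref{thm:main} and \ref{thm:cavity}.

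\section{Preliminaries on the setting and well-posedness}\label{sec:prelim}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Integrals without a specified domain are taken over $\Omega$.

\subsection{The velocity near the walls}
We have $u=(-\partial_2\psi,\partial_1\psi)$, where $\Delta\psi=\omega$ in $\Omega$ and $\psi=0$ on $\partial\Omega$. For $\omega\in H^1_0(\Omega)$, expansion in a double sine series gives
\begin{equation}\label{ell}
\|u\|\le\|\omega\|\le\|\nabla\omega\|,\qquad\|\nabla u\|=\|\omega\|,\qquad\|\nabla^2u\|=\|\nabla\omega\| .
\end{equation}
For $\delta>0$ we introduce the wall layers
\[
S_1=\{x\in\Omega:\min\{x_1,1-x_1\}<\delta\},\qquad S_2=\{x\in\Omega:\min\{x_2,A-x_2\}<\delta\}.
\]

\begin{lemma}\label{lem:wall}
Let $i\in\{1,2\}$, and let $\delta$ be at most half the length of $\Omega$ in the direction $x_i$. For $f,\omega\in H^1_0(\Omega)$,
\[
\|f\|_{L^2(S_i)}\le\delta\|\nabla f\|,\qquad\|u_i\|_{L^2(S_i)}\le2\delta^{3/2}\|\omega\|^{1/2}\|\nabla\omega\|^{1/2}.
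\]
\end{lemma}

\begin{proof}
The first bound is the one-dimensional Poincar\'e inequality. For the second, fix a segment crossing $\Omega$ in the direction $x_i$. The function $u_i$ vanishes at both ends, so $\partial_iu_i$ vanishes somewhere on the segment. Hence
\[
\sup|\partial_iu_i|^2\le2\int|\partial_iu_i||\partial_i^2u_i|\,dx_i .
\]
The part of the segment in $S_i$ has length $2\delta$, and there $|u_i|\le\delta\sup|\partial_iu_i|$. Integrating over all segments gives $\|u_i\|_{L^2(S_i)}^2\le4\delta^3\|\partial_iu_i\|\|\partial_i^2u_i\|$, and we conclude by \eqref{ell}.
\end{proof}

\subsection{Strong solutions}
The existence theory is standard. We outline it in order to fix the regularity used later.

\begin{proposition}\label{prop:wp}
Assume (S1) or (S2). Let $\omega_0\in H^1_0(\Omega)$, and let $T_0\in H^1(\Omega)$ satisfy the Dirichlet conditions and $0\le T_0\le1$. Then there is a unique global solution with
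\[
\omega,\ T\in L^2(0,t;H^2(\Omega))\cap H^1(0,t;L^2(\Omega))\quad\text{for all }t<\infty ,
\]
and it satisfies $0\le T\le1$.
\end{proposition}

\begin{proof}
The function $\theta=T-\tau$ has homogeneous boundary conditions and solves
\[
\partial_t\theta+u\cdot\nabla\theta=\Delta\theta+\Delta\tau-u\cdot\nabla\tau .
\]
Use Galerkin approximations built from the trigonometric eigenfunctions of the Laplacian. Testing with $\omega$ and $\theta$ gives
\[
\frac d{dt}\big(\Pra^{-1}\|\omega\|^2+\|\theta\|^2\big)+\|\nabla\omega\|^2+\|\nabla\theta\|^2\le C(1+\|\omega\|^2+\|\theta\|^2).
\]
By \eqref{ell}, $u$ is therefore bounded in $L^2(0,t;L^\infty)$. Testing with $-\Delta\omega$ and $-\Delta\theta$ gives
\[
\frac d{dt}\big(\Pra^{-1}\|\nabla\omega\|^2+\|\nabla\theta\|^2\big)+\|\Delta\omega\|^2+\|\Delta\theta\|^2\le C(1+\|u\|_{L^\infty}^2)(1+\|\nabla\omega\|^2+\|\nabla\theta\|^2).
\]
Gronwall's inequality and the equations yield the stated regularity in the limit. Uniqueness follows from an $L^2$ estimate for the difference of two solutions. The bounds on $T$ follow by testing with $(T-1)_+$ and $(-T)_+$.
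\end{proof}

\subsection{Time averages and the heat flux}\label{sec:av}
For $t>0$ put $\av f=\frac1t\int_0^tf(s)\,ds$, and set
\[
N=\av{\|\nabla T\|^2},\qquad D=\av{\|\omega\|^2},\qquad P=\av{\|\nabla\omega\|^2}.
\]
These are finite and depend on $t$. We have $N\ge N_0$ and $\Nu=\liminf_{t\to\infty}N/N_0$. The phrase ``for large $t$'' means $t\ge t_0$, where $t_0$ may depend on the solution and on the parameters of the problem. It never depends on the auxiliary numbers $\delta$ and $M$ used below.

In the setting of Corollary~\ref{cor:rb} we have $N_0=1/A$. Testing the equation for $\theta$ with $\theta$ gives $N/N_0=1+\av{\int u_2T}+O(1/t)$. Thus \eqref{nu} is the usual Nusselt number.

In (S2) we have $N_0=A$. Define the fluxes through the hot and cold walls by
\[
F_0=\int_{\{x_1=0\}}\partial_\nu T\,dx_2,\qquad F_1=-\int_{\{x_1=1\}}\partial_\nu T\,dx_2 .
\]
Since $0\le T\le1$, we have $\partial_\nu T\ge0$ on the hot wall and $\partial_\nu T\le0$ on the cold wall. Moreover, $\frac d{dt}\int T=F_0-F_1$ and $\frac12\frac d{dt}\int T^2=F_0-\|\nabla T\|^2$. Hence
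\begin{equation}\label{flux}
\av{F_0}=N+O(1/t),\qquad\av{F_1}=N+O(1/t),
\end{equation}
and \eqref{nu} is again the normalized heat flux.

\section{Potential energy and dissipation}\label{sec:energy}

The potential energy of the fluid is $-\Ra\int hT$. In \cite{KY} the corresponding quantity is monotone. Here the walls replenish it, and the next lemma bounds the rate of replenishment in terms of $N$.

\begin{lemma}\label{lem:energy}
Let $\Ra\ge1$. For large $t$, in both scenarios,
\begin{equation}\label{pal}
P\le\Ra\,(DN)^{1/2}+1 .
\end{equation}
In (S1), for all $0<\delta\le\frac12\min\{1,A\}$,
\begin{equation}\label{dis1}
D\le C(A,\tau)\,\Ra\,N^{1/2}\big(\delta^{-1/2}+\delta^{3/2}(DP)^{1/4}\big).
\end{equation}
In (S2),
\begin{equation}\label{dis2}
D\le3\,\Ra\,A\,N .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{vort} by $\omega$ and by $-\psi$, both of which vanish on $\partial\Omega$, we obtain
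\[
\frac1{2\Pra}\frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2=\Ra\int\omega\,\partial_*T,\qquad
\frac1{2\Pra}\frac d{dt}\|u\|^2+\|\omega\|^2=\Ra\int T\,u\cdot e .
\]
The first identity implies \eqref{pal}. The second implies
\begin{equation}\label{work}
D\le\Ra\av{\int T\,u\cdot e}+O(1/t).
\end{equation}
It remains to estimate the work done by buoyancy.

\emph{Scenario (S2).} Here $h=x_2$, and the temperature equation gives
\[
\int Tu_2=\frac d{dt}\int x_2T+\int\partial_2T-\int_{\partial\Omega}x_2\,\partial_\nu T\ \le\ \frac d{dt}\int x_2T+1+AF_1 ,
\]
where we used the signs of $\partial_\nu T$ on the two side walls. Now \eqref{dis2} follows from \eqref{flux}, \eqref{work} and $AN\ge1$.

\emph{Scenario (S1).} The wall flux no longer has a sign, so we modify $h$ near the walls. In this part $C$ depends only on $A$ and $\tau$. Let $\chi(s)=(1-s)(1-3s)$ for $0\le s\le1$, and $\chi(s)=0$ for $s>1$. Then $\chi(0)=1$ and $\int_0^1\chi=0$. Define
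\[
\chi_1=\chi\Big(\frac{x_1}\delta\Big)+\chi\Big(\frac{1-x_1}\delta\Big),\qquad
\chi_2=\chi\Big(\frac{x_2}\delta\Big)+\chi\Big(\frac{A-x_2}\delta\Big),\qquad
\eta=\chi_1+\chi_2-\chi_1\chi_2 .
\]
The function $\eta$ equals $1$ on $\partial\Omega$ and vanishes outside $S=S_1\cup S_2$. Also $|\eta|\le3$ and $|\partial_i\eta|\le C\delta^{-1}1_{S_i}$.

Since $\chi$ has mean zero, we may subtract from any $f\in H^1(\Omega)$ its value at the nearby wall, which shows that $|\int\chi_if|\le C\delta^{3/2}\|\partial_if\|$. Applying this also to $\chi_2f$ with $i=1$, we get
\begin{equation}\label{cancel}
\Big|\int\eta f\Big|\le C\delta^{3/2}\|\nabla f\| .
\end{equation}

Put $\varphi=h\eta$, so that $h-\varphi$ vanishes on $\partial\Omega$. Test the temperature equation with $h-\varphi$, and write $T=\theta+\tau$ in the term containing $u\cdot\nabla\varphi$. This gives
\begin{equation}\label{pe}
\int T\,u\cdot e=\frac d{dt}\int(h-\varphi)T+\int\nabla T\cdot\nabla(h-\varphi)+\int\theta\,u\cdot\nabla\varphi-\int\varphi\,u\cdot\nabla\tau .
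\end{equation}
The first term on the right has time average $O(1/t)$, uniformly in $\delta$. The second is at most $C\delta^{-1/2}\|\nabla T\|$.

For the last two terms, note that $\|\nabla T\|^2\ge N_0$ implies $1+\|\nabla\theta\|\le C\|\nabla T\|$. By the trace inequality and \eqref{ell}, $\|u\|_{L^2(S)}\le C\delta^{1/2}\|\omega\|$. Lemma~\ref{lem:wall} therefore gives
\[
\|u\cdot\nabla\varphi\|\le C\|u\|_{L^2(S)}+\frac C\delta\sum_{i=1}^2\|u_i\|_{L^2(S_i)}\le C\delta^{1/2}\|\omega\|^{1/2}\|\nabla\omega\|^{1/2},
\]
as well as $\|\theta\|_{L^2(S)}\le C\delta\|\nabla T\|$. By \eqref{cancel} with $f=h\,u\cdot\nabla\tau$, the last term in \eqref{pe} is at most $C\delta^{3/2}\|\omega\|$ in absolute value. Thus each of the last two terms is bounded by
\[
C\delta^{3/2}\|\nabla T\|\,\|\omega\|^{1/2}\|\nabla\omega\|^{1/2}.
\]
Averaging in time and using H\"older's inequality and \eqref{work}, we obtain \eqref{dis1}. The error $O(1/t)$ is absorbed for large $t$, because $\Ra\,N^{1/2}\delta^{-1/2}\ge N_0^{1/2}$.
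\end{proof}

\begin{remark}
For convection driven along a single horizontal wall, Paparella and Young \cite{PY} used the potential energy balance to bound the dissipation. In that case $h$ is constant on the heated wall, and the resulting bound does not involve $N$.
\end{remark}

\section{Circulation along isotherms}\label{sec:circ}

Let $\beta=B'$. Without viscosity and diffusion, the quantity $\int\beta(T)\,\omega$ would change at a rate proportional to $\int\partial_*B(T)$, which depends only on the values of $T$ at the walls. This is a form of the Bjerknes circulation theorem. Such integrals are classical in the theory of ideal stratified fluids \cite{AHMR,Ben}. Kiselev, Park and Yao \cite{KPY} used the growth of circulation to produce small scales in the inviscid Boussinesq equation.

We need a version for \eqref{bous} whose errors involve only $N$, $D$ and $P$. To obtain it, we saturate the vorticity at a level $M$ and cut off near the walls. We use the following cutoffs.

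\smallskip
In (S1), let $0<\delta\le\frac12\min\{1,A\}$, $\ \zeta=\min\{1,\operatorname{dist}(x,\partial\Omega)/\delta\}$, and $\ell=2+2A$.

\smallskip
In (S2), let $0<\delta\le A/2$, $\ \zeta=\min\{1,x_2/\delta,(A-x_2)/\delta\}$, and $\ell=2$. In this case we assume $\beta(0)=\beta(1)=0$.

\smallskip
In both cases $\zeta\beta(T)$ vanishes on $\partial\Omega$. We have $|\partial_i\zeta|\le\delta^{-1}1_{S_i}$, with $\partial_1\zeta=0$ in (S2), and the set $\{\zeta<1\}$ has area at most $\ell\delta$.

\begin{proposition}\label{prop:circ}
Let $M>0$ and $t\ge A/N_0$. With $C$ depending only on $\|\beta\|_{C^2([0,1])}$,
\begin{equation}\label{circ}
\begin{split}
\Ra\,\Big|\av{\int\zeta\,\partial_*B(T)}\Big|\le C\Big[&\frac{\Ra\,(DN)^{1/2}+P}{M}+\Big(1+\frac1{\Pra}\Big)(PN)^{1/2}+\frac{MN}{\Pra}\\
&+\Big(\frac{\ell P}{\delta}\Big)^{1/2}+\frac{\delta^{3/2}D^{1/4}P^{3/4}}{\Pra}\Big].
\end{split}
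\end{equation}
\end{proposition}

\begin{proof}
Let $g(s)=M\tanh(s/M)$. Then
\begin{equation}\label{g}
|g|\le\min\{|s|,M\},\qquad0\le g'\le1,\qquad1-g'\le|s|/M,\qquad|g''|\le1/M .
\end{equation}
Below, $\beta$ and its derivatives are evaluated at $T$, while $g$ and its derivatives are evaluated at $\omega$. Set $I(t)=\int\zeta\beta g$. The regularity in Proposition~\ref{prop:wp} justifies the chain rule, and we find
\[
I'=\int\beta g\,u\cdot\nabla\zeta+\int\zeta\beta'g\,\Delta T+\Pra\int\zeta\beta g'\Delta\omega+\Pra\,\Ra\int\zeta\beta g'\,\partial_*T .
\]
Both $\zeta\beta'g$ and $\zeta\beta g'$ belong to $H^1_0(\Omega)$, so we may integrate by parts in the two Laplacian terms without boundary contributions. Since $\partial_*B(T)=\beta\,\partial_*T$, this gives
\[
\Ra\int\zeta\,\partial_*B(T)=\frac{I'}{\Pra}+J_1+\dots+J_7,
\]
where
\begin{align*}
J_1&=\Ra\int\zeta\beta(1-g')\,\partial_*T, & J_2&=\int\zeta\beta g''|\nabla\omega|^2,\\
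J_3&=\Big(1+\frac1{\Pra}\Big)\int\zeta\beta'g'\,\nabla T\cdot\nabla\omega, & J_4&=\frac1{\Pra}\int\zeta\beta''g\,|\nabla T|^2,\\
J_5&=\frac1{\Pra}\int\beta'g\,\nabla\zeta\cdot\nabla T, & J_6&=\int\beta g'\,\nabla\zeta\cdot\nabla\omega,\\
J_7&=-\frac1{\Pra}\int\beta g\,u\cdot\nabla\zeta .
\end{align*}
The first four terms are estimated directly from \eqref{g}:
\begin{align*}
|J_1|&\le\frac{C\,\Ra}M\|\omega\|\|\nabla T\|, & |J_2|&\le\frac CM\|\nabla\omega\|^2,\\
|J_3|&\le C\Big(1+\frac1{\Pra}\Big)\|\nabla T\|\|\nabla\omega\|, & |J_4|&\le\frac{CM}{\Pra}\|\nabla T\|^2 .
\end{align*}
The remaining terms are supported in the wall layers. By the Cauchy--Schwarz inequality, $|J_6|\le C(\ell/\delta)^{1/2}\|\nabla\omega\|$. For $J_5$ and $J_7$ we use $|g|\le|\omega|$ and Lemma~\ref{lem:wall}. Summing over $i=1,2$ in (S1), and taking only $i=2$ in (S2), we get
\begin{align*}
|J_5|&\le\frac C{\Pra\,\delta}\sum_i\|\omega\|_{L^2(S_i)}\|\nabla T\|\le\frac C{\Pra}\|\nabla\omega\|\|\nabla T\|,\\
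|J_7|&\le\frac C{\Pra\,\delta}\sum_i\|\omega\|_{L^2(S_i)}\|u_i\|_{L^2(S_i)}\le\frac{C\delta^{3/2}}{\Pra}\|\omega\|^{1/2}\|\nabla\omega\|^{3/2}.
\end{align*}
Finally, $|I|\le CMA$, so $|\av{I'}|\le CMA/t\le CMN$. Averaging in time and applying H\"older's inequality proves \eqref{circ}.
\end{proof}

The only inertial contribution is $J_7$. It carries the small factor $\delta^{3/2}$, and this is what allows $\Pra$ to stay fixed as $\Ra\to\infty$.

\section{Lower bounds on the Nusselt number}\label{sec:proofs}

In both proofs we fix a large $t$ and bound $N$ from below by a quantity independent of $t$. The conclusion then follows from \eqref{nu}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Here $C$ and $c$ depend only on $A$, $\tau$, $B$ and $\min\{\Pra,1\}$. We have $|\Gamma_B|\le C$ and $\Nu\ge1$, so \eqref{main} holds for bounded $\Ra$. Put
\[
Y=\Ra^{1/14},\qquad\delta=Y^{-5},\qquad M=Y^9,
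\]
and assume that $\Ra$ is large enough that $\delta\le\frac12\min\{1,A\}$. Define normalized quantities by
\[
N=Y\tilde N,\qquad D=Y^{17}\tilde D,\qquad P=Y^{23}\tilde P .
\]
We must show that $\tilde N\ge c|\Gamma_B|^{8/3}$, and we may assume $\tilde N\le1$. Note that $Y^{-1}\le\tilde N/N_0$.

In these variables, \eqref{pal} and \eqref{dis1} give
\[
\tilde P\le(\tilde D\tilde N)^{1/2}+C\tilde N,\qquad\tilde D\le C\tilde N^{1/2}\big(1+(\tilde D\tilde P)^{1/4}\big).
\]
Since $\tilde N\le1$, it follows that $\tilde P\le C(1+\tilde D^{1/2})$, and then that $\tilde D\le C(1+\tilde D^{3/8})$. Hence $\tilde D+\tilde P\le C$. Substituting this back into the same two inequalities yields
\begin{equation}\label{small}
\tilde D\le C\tilde N^{1/2},\qquad\tilde P\le C\tilde N^{3/4}.
\end{equation}

Now divide \eqref{circ} by $\Ra=Y^{14}$. Using \eqref{small} and $Y\ge1$, we obtain
\begin{equation}\label{upper}
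\begin{split}
\Big|\av{\int\zeta\,\partial_*B(T)}\Big|
&\le C\Big[(\tilde D\tilde N)^{1/2}+\tilde P+Y^{-2}(\tilde P\tilde N)^{1/2}+Y^{-4}\tilde N+\tilde P^{1/2}+\tilde D^{1/4}\tilde P^{3/4}\Big]\\
&\le C\tilde N^{3/8}.
\end{split}
\end{equation}

On the other hand, $T=\tau$ on $\partial\Omega$, so $\int\partial_*B(T)=\Gamma_B$ at every time. The function $1-\zeta$ is supported in a set of area at most $\ell\delta$. Therefore
\[
\Big|\Gamma_B-\av{\int\zeta\,\partial_*B(T)}\Big|\le C(\delta N)^{1/2}=CY^{-2}\tilde N^{1/2}\le C\tilde N^{3/8}.
\]
Together with \eqref{upper}, this gives $|\Gamma_B|\le C\tilde N^{3/8}$, as required.
\end{proof}

Corollary~\ref{cor:rb} is the case $B(s)=s$, $\tau=1-x_2/A$, because the constant in Theorem~\ref{thm:main} does not depend on $\gamma$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cavity}}]
All constants in this proof are universal. If $\Ra\le1$, then \eqref{cavity} follows from $\Nu\ge1$, so assume $\Ra\ge1$. Put
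\[
X=\Ra^{1/4}A^{3/4}\ge1,\qquad Q=\Ra^{3/2}A^{1/2}N\ge1 .
\]
By \eqref{dis2} and \eqref{pal},
\begin{equation}\label{Q}
D\le3(A/\Ra)^{1/2}Q,\qquad\Ra\,(DN)^{1/2}\le2Q,\qquad P\le3Q .
\end{equation}

Take $B(s)=3s^2-2s^3$, for which $\beta(0)=\beta(1)=0$. Every horizontal line joins the hot wall to the cold wall. Hence, for $\delta\le A/2$,
\[
\int\zeta\,\partial_1B(T)=\big(B(0)-B(1)\big)\int_0^A\zeta\,dx_2=-(A-\delta)\le-\frac A2 .
\]
Proposition~\ref{prop:circ} and \eqref{Q} then give a universal $C_0\ge1$ such that
\begin{equation}\label{key}
\Ra\,A\le C_0\Big[\frac QM+\Big(\frac Q\delta\Big)^{1/2}+\Big(1+\frac1{\Pra}\Big)(QN)^{1/2}+\frac{MN}{\Pra}+\frac{\delta^{3/2}Q}{\Pra}\Big(\frac A{\Ra}\Big)^{1/8}\Big]
\end{equation}
for all $M>0$ and $0<\delta\le A/2$. Let $K=4C_0$, and choose
\[
M=\frac{KQ}{\Ra\,A},\qquad\delta=\frac{K^2Q}{(\Ra\,A)^2}=\frac{K^2N}{X^2}.
\]
If this $\delta$ exceeds $A/2$, then $N\ge AX^2/(2K^2)\ge X/(2K^2)$. Otherwise \eqref{key} applies, and its first two terms contribute $\frac14\Ra\,A$ each. The other three terms are computed from
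\begin{gather*}
(QN)^{1/2}=\Ra\,A\,\frac NX,\qquad MN=K\,\Ra\,A\Big(\frac NX\Big)^2,\\
\delta^{3/2}Q\Big(\frac A{\Ra}\Big)^{1/8}=K^3\,\Ra\,A\,\frac{N^{5/2}}{\Ra^{3/8}A^{21/8}} .
\end{gather*}
We conclude that
\[
1\le C\Big[\Big(1+\frac1{\Pra}\Big)\frac NX+\frac1{\Pra}\Big(\frac NX\Big)^2+\frac{N^{5/2}}{\Pra\,\Ra^{3/8}A^{21/8}}\Big].
\]
One of the three terms must be bounded below by a universal constant. Since $\Pra^{1/2}\ge\min\{\Pra,1\}$, in every case
\[
N\ge c\min\big\{\min\{\Pra,1\}\,X,\ \ \Pra^{2/5}\,\Ra^{3/20}A^{21/20}\big\}.
\]
Dividing by $N_0=A$ proves \eqref{cavity}.

Finally, if $\Ra\le A^3\max\{\Pra,1\}^4$, then
\[
(\Ra/A)^{1/4}\le\max\{\Pra,1\}^{2/5}\,\Ra^{3/20}A^{1/20}.
\]
As $\min\{\Pra,1\}\max\{\Pra,1\}^{2/5}\le\Pra^{2/5}$, the first entry of the minimum in \eqref{cavity} is the smaller one. This proves \eqref{batch}.
\end{proof}

\begin{remark}
The nonlinear weight $\beta(T)$ is what produces \eqref{batch} at fixed $\Pra$. It vanishes on the two long walls, so the cutoff $\zeta$ is needed only at the short ends of the cavity. The torque is proportional to $A$, while the length of wall through which the weighted circulation can escape is independent of $A$.
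\end{remark}

\end{document}
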